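\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\ep}{\epsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\hL}{\widehat L}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Continuity of Lyapunov exponents without gaps]{An abstract continuity theorem for Lyapunov exponents without spectral gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
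We show that uniform large deviation type (LDT) estimates for a family of linear cocycles give an explicit modulus of continuity for the Lyapunov exponents, whether or not the spectrum has gaps. The Avalanche Principle is replaced by a rank argument and a maximum principle. We also show that in the abstract continuity theorem of Duarte and Klein the fiber estimate alone implies continuity, and we find the best modulus at a gap. Examples show that the moduli are optimal, in the gapless case under a mild regularity condition on the size of the deviations. For analytic quasi-periodic cocycles of any dimension over a Diophantine translation, the same method proves that every finite Lyapunov exponent is locally log-H\"older continuous.
\end{abstract}

\maketitle

\section{Definitions, setting and main results}

Fix an ergodic measure preserving transformation $T$ of a probability space $(X,\mu)$. A \emph{cocycle} is a bounded measurable map $A\colon X\to\mathrm{Mat}_m(\C)$; its values need not be invertible. Its iterates are $A^{(n)}(x)=A(T^{n-1}x)\cdots A(x)$, and we put
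$$a_n(A)=\int_X\log\norm{A^{(n)}}\,d\mu,\qquad L_1^{(n)}(A)=\frac{a_n(A)}n .$$
The sequence $a_n$ is subadditive, and the top Lyapunov exponent is $L_1(A)=\lim L_1^{(n)}(A)=\inf L^{(n)}_1(A)$. The exponents $L_1\ge\dots\ge L_m\ge-\infty$ satisfy $\Lambda_k(A):=L_1(A)+\dots+L_k(A)=L_1(\wedge_kA)$. We set $L_{m+1}=-\infty$, and say that $A$ has a \emph{gap} at $k\le m$ if $L_k(A)>L_{k+1}(A)$.

The question of this paper is how much regularity of the exponents follows from concentration of $\log\norm{A^{(n)}}$ around its mean.

\subsection{Families of cocycles}
A family $\U$ of cocycles of dimension $m$ is \emph{bounded} if $\sup_{B\in\U}\norm{B}_\infty<\infty$. We give it the distance
$$\dist(A,B)=\int_X\norm{A-B}\,d\mu .$$
Our estimates then hold a fortiori for the uniform distance and any finer one. For integers $s\le t$ we write
$$A[s,t)=A^{(t-s)}\circ T^s,\qquad f(s,t)=f_A(s,t)=\log\norm{A[s,t)}.$$
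Only the laws of the stationary sequences $(A\circ T^j,B\circ T^j)_j$ matter below. We may therefore assume that $T$ is invertible and allow negative times.

\subsection{Large deviation estimates}
\begin{definition}
An LDT parameter is a triple $(n_0,\ep,\iota)$, where $n_0\ge1$ is an integer and $\ep\colon(0,\infty)\to(0,\infty)$, $\iota\colon(0,\infty)\to[0,1]$ are non-increasing. A cocycle $A$ satisfies the fiber-LDT with this parameter if, for all $n\ge n_0$, $a_n(A)$ is finite and
\begin{equation}\label{ldt}
\mu\bigl\{\,|f_A(0,n)-a_n(A)|>n\ep(n)\bigr\}\le\iota(n).
\end{equation}
\end{definition}

The abstract continuity theorem of Duarte and Klein \cite[Theorem 1.1]{DK}, \cite[Theorem 3.1]{DKbook} concerns a space of cocycles closed under exterior powers, with a distance at least as fine as the uniform one. It has four hypotheses:
\begin{enumerate}
\item[(H1)] a given set of observables is compatible with all the cocycles;
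\item[(H2)] these observables satisfy an LDT estimate over the base;
\item[(H3)] the functions $\frac1n\log\norm{B^{(n)}}$ are bounded in $L^p$, for some $p>1$, uniformly in $n$ and in $B$ near any $A$ with $L_1(A)>-\infty$;
\item[(H4)] if $A$ has a gap at $1$ and $\ep_0>0$, then all cocycles near $A$ satisfy \eqref{ldt} with a common parameter such that $\ep(n_0)\le\ep_0$.
\end{enumerate}
There $\iota$ belongs to a convex cone of functions that decay at least like a power and at most exponentially, and that obey a doubling condition. The conclusion is that all exponents are continuous, and that near a cocycle with a gap at $k$ the sum $\Lambda_k$ has modulus of continuity $\iota(c\log\frac1h)^{1-1/p}$. No modulus is obtained in the absence of a gap.

\subsection{A rank principle}
The Avalanche Principle of Goldstein and Schlag \cite{GS}, on which \cite{DK} rests, needs matrices that are close to rank one. The following statement uses only that the rank is at most $m$.

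\begin{lemma}\label{rank}
Let $A$ be a cocycle of dimension $m$, let $t\ge2m$ be an integer, $\ell=\lfloor t/(2m)\rfloor$, and $b,q\in\R$. Suppose that at some $x\in X$ we have $f(i\ell,i\ell+t)\ge b$ for $0\le i\le m$. Then there are $i\ne j$ in $\{0,\dots,m\}$ such that, at $x$,
$$f(j\ell,i\ell+t)\ge b+q(i-j)\ell-\log m .$$
Moreover $t/(4m)\le|i-j|\ell\le t/2$.
\end{lemma}

\begin{proof}
Put $P_i=e^{-b-qi\ell}A[m\ell,i\ell+t)$ and $Q_j=e^{qj\ell}A[j\ell,m\ell)$. Since $\norm{P_iQ_i}\ge1$, there are unit vectors $u_i,v_i$ with $|u_i^*P_iQ_iv_i|\ge1$. The matrix $(u_i^*P_iQ_jv_j)_{i,j}$ has size $m+1$ and rank at most $m$, so it is not strictly diagonally dominant. Hence $\norm{P_iQ_j}\ge1/m$ for some $i\ne j$. The last assertion follows from the choice of $\ell$.
\end{proof}

\subsection{The continuity theorems}
Given a deviation size $\ep$, define for $s\ge0$
$$\Phi(s)=\int_1^\infty\min\Bigl\{1,\frac st\Bigr\}\,\ep(t)\,dt .$$
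If $\int_1^\infty\ep(t)\,dt/t<\infty$, then $\Phi$ is finite, increasing and concave, and $\Phi(s)/s\to0$ as $s\to\infty$.

\begin{theorem}\label{main}
Let $\U$ be a bounded family of cocycles of dimension $m$, all satisfying the fiber-LDT with a parameter $(n_0,\ep,\iota)$ such that
\begin{equation}\label{hyp}
\ep(t)\ge\frac1t\quad(t\ge1),\qquad\int_1^\infty\ep(t)\,\frac{dt}t<\infty,\qquad\iota(n_0)\le\frac1{2(m+1)^2}.
\end{equation}
Then $L_1$ is finite and continuous on $\U$. For each $A\in\U$ there are $c,C>0$ such that the following hold for all $B,B_1,B_2\in\U$ near $A$.
\begin{enumerate}
\item[(a)] $0\le L_1^{(n)}(B)-L_1(B)\le C\,\Phi(n)/n$ for all $n\ge1$.
\item[(b)] $|L_1(B_1)-L_1(B_2)|\le C\,\Phi(N)/N$ for every $N\ge1$ such that
$$\Phi(N)+\int_0^N\iota(t)\,dt\le c\log\frac1{\dist(B_1,B_2)} .$$
\end{enumerate}
If the same hypotheses hold for all the families $\wedge_k\U$, then (b) holds for every $L_k$.
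\end{theorem}

Nothing is assumed about gaps, base observables or $L^p$ bounds, and $\iota$ need not tend to zero. The first condition in \eqref{hyp} is arranged by enlarging $\ep$. When $\iota=O(\ep)$, as in the usual applications, the modulus in (b) is a multiple of
$$\omega_c(h):=\frac{\Phi(N)}N,\qquad\text{where }\ \Phi(N)=c\log\frac1h .$$
For $\ep(t)=t^{-a}$ with $0<a<1$ this is of order $(\log\frac1h)^{-a/(1-a)}$. For $\ep(t)\asymp1/t$ it is a H\"older modulus.

At a gap the size of the deviations need not decay, and one small value suffices.

\begin{theorem}\label{gap}
Let $\U$ be a bounded family, let $A\in\U$ have a gap at $1$, and put $\kappa=\frac13\min\{1,L_1(A)-L_2(A)\}$. Suppose that all members of $\U$ satisfy the fiber-LDT with a parameter such that $\ep(n_0)\le\kappa/2000$ and $\int_1^\infty\iota(t)\,dt/t<\infty$.
\begin{enumerate}
\item[(a)] The function $L_1\colon\U\to[-\infty,\infty)$ is continuous at $A$.
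\item[(b)] Suppose also that for all $B\in\U$ and $n\ge n_0$,
\begin{equation}\label{wedge}
\mu\bigl\{\tfrac1n\log\norm{\wedge_2B^{(n)}}>2L_1(A)-\kappa\bigr\}\le\iota(n).
\end{equation}
Then there are $c,C>0$ such that for $B_1,B_2\in\U$ near $A$ and $h=\dist(B_1,B_2)$,
$$|L_1(B_1)-L_1(B_2)|\le C\Bigl(h^c+\int_{c\log(1/h)}^\infty\iota(t)\,\frac{dt}t\Bigr).$$
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
In the setting of \cite[Theorem 1.1]{DK}, hypothesis (H4) alone implies that all Lyapunov exponents are continuous. Under (H1), (H2) and (H4), the sum $\Lambda_k$ has modulus of continuity $C\iota(c\log\frac1h)$ near every cocycle with a gap at $k$, for some $\iota$ in the given cone.
\end{corollary}

Here, by our convention on $L_{m+1}$, (H4) covers scalar cocycles with a finite exponent. So (H3) can be deleted, and the exponent $1-1/p$ becomes $1$.

The next theorem shows that the two moduli are optimal up to the constants, and that the two integral conditions cannot be dropped.

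\begin{theorem}\label{sharp}
Let $T$ be the dyadic odometer. In each item below there is a bounded family with the stated properties, and $h_J\to0$ is the uniform distance between the two cocycles being compared.
\begin{enumerate}
\item[(a)] Let $\ep(t)\ge1/t$ and $\int_1^n\ep(t)\,dt\le C_0\,n\ep(n)$ for all $t,n\ge1$. There are $2\times2$ cocycles $A,B_J$ satisfying the fiber-LDT with parameter $(1,\ep,0)$ such that $L_1(A)-L_1(B_J)\ge c\,\omega_C(h_J)$ if $\int_1^\infty\ep(t)\,dt/t<\infty$, and $L_1(A)>L_1(B_J)=-\infty$ otherwise.
\item[(b)] Let $\ep(t)=t^{-a}$, $0<a<1$. There are $\mathrm{SL}_2(\R)$ cocycles $A_J,B_J$, converging uniformly to the identity and satisfying the fiber-LDT with parameter $(1,\ep,0)$, such that $L_1(B_J)-L_1(A_J)\ge c\,(\log\frac1{h_J})^{-a/(1-a)}$.
\item[(c)] Let $\ep$ be constant and $\iota>0$. There are scalar cocycles $A,B_J$ satisfying the fiber-LDT with parameter $(1,\ep,\iota)$ such that $L_1(A)-L_1(B_J)\ge c\int_{C\log(1/h_J)}^\infty\iota(t)\,dt/t$ if $\int_1^\infty\iota(t)\,dt/t<\infty$, and $L_1(A)-L_1(B_J)\ge\ep/32$ otherwise.
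\end{enumerate}
\end{theorem}

The regularity condition in (a) holds for powers $t^{-a}$, $0<a<1$, and for negative powers of $\log t$. We do not prove that Theorem~\ref{main}(b) is optimal when this condition fails, or when $\iota$ is much larger than $\ep$.

Finally, let $Tx=x+\alpha$ on $\T^d$, where $\dist(k\cdot\alpha,\Z)\ge\gamma|k|^{-\tau}$ for all $k\in\Z^d\setminus\{0\}$. Fix $r>0$. Let $\mathscr A$ be the set of cocycles of dimension $m$ that extend holomorphically to the strip $\{|\mathrm{Im}\,z_i|<r\}$ and have norm at most $1$ there.

\begin{theorem}\label{qp}
There is $\sigma=\sigma(d,\tau)\in(0,1)$, which for $d=1$ may be any number in $(0,1/\tau)$, with the following property. Given $W\ge1$, put $\lambda(A)=\max\{L_1(A),-W\}$. Then there is $C$ such that for all $n\ge1$ and all $A,B\in\mathscr A$ with $h=\norm{A-B}_\infty<1$,
\begin{align}
\sup_{x\in\T^d}\log\norm{A^{(n)}(x)}&\le n\lambda(A)+Cn^{1-\sigma},\label{qp1}\\
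|\lambda(A)-\lambda(B)|&\le C\bigl(\log\tfrac1h\bigr)^{-\sigma/(1-\sigma)}.\label{qp2}
\end{align}
Consequently each $L_k$ has the modulus \eqref{qp2} near any $A\in\mathscr A$ with $L_k(A)>-\infty$. For $d=1$ and almost every $\alpha$, the exponent in \eqref{qp2} can be arbitrarily large.
\end{theorem}

For analytic cocycles of arbitrary dimension, continuity of all exponents was proved by Avila, Jitomirskaya and Sadel \cite{AJS} for $d=1$, and by Duarte and Klein \cite{DKbook,DKqp} for Diophantine $\alpha$ and all $d$. The moduli in \cite{Schlag,DKbook,DKqp} are H\"older or weak-H\"older. They are stronger than \eqref{qp2}, but they require gaps. Estimates that do not need a positive exponent are known for Schr\"odinger cocycles (see \cite{B}), and Powell \cite{P} obtained pointwise moduli for $2\times2$ cocycles. To our knowledge, no modulus valid at every cocycle was available in higher dimension. For random products, pointwise moduli are obtained by other methods in \cite{TV,LV,Ba}; we add nothing to those results.

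The plan of combining a speed of convergence with a finite scale comparison is that of \cite{GS,DK}. Bounding the bias of a subadditive process by its fluctuations is an idea from first passage percolation \cite{Al}. Bochi's inequality \cite{Bo} is an earlier, different way to use finite dimension instead of a gap.

Theorem~\ref{main} is proved in Sections~\ref{s2} and~\ref{s3}. Section~\ref{s4} contains the induction on scales needed at a gap, and Section~\ref{s5} derives Theorem~\ref{gap} and Corollary~\ref{cor} from it. Sections~\ref{s6} and~\ref{s7} prove Theorems~\ref{sharp} and~\ref{qp}.

\section{Speed of convergence}\label{s2}

In this section and the next, the parameter $(n_0,\ep,\iota)$ satisfies \eqref{hyp}, and
$$t_0=2\max\{n_0,m,3\},\qquad K=144\,m^2(4+\log m).$$
From \eqref{hyp} and the monotonicity of $\ep$ we get
\begin{equation}\label{phi}
\Phi(s)\ge1+\log s\quad(s\ge1),\qquad s\ep(s)\le2\Phi(s)\quad(s\ge2).
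\end{equation}

Lemma~\ref{rank} prevents the sequence $a_n$ from being touched from above by a sufficiently concave function. This gives the following bound.

\begin{proposition}\label{speed}
If $\norm A_\infty\le1$ and $A$ satisfies the fiber-LDT, then $L_1(A)$ is finite and
$$a_n(A)\le(n-t_0)L_1(A)+K\Phi(n)\qquad\text{for all }n\ge1 .$$
\end{proposition}

\begin{proof}
Put $\Psi(s)=K\Phi(s/3)$ and fix a real number $p>L_1(A)$. The sequence $a_s-ps-\Psi(s)$, $s\ge0$, tends to $-\infty$, so it attains its maximum at some integer $t$. We claim that $t<t_0$.

Suppose that $t\ge t_0$. Let $\ell=\lfloor t/(2m)\rfloor$, $q=p+\Psi'(t)$ and $\Delta=t\,\ep(t/2)\ge1$. The $(m+1)^2$ intervals $[j\ell,i\ell+t)$, $0\le i,j\le m$, have lengths in $[t/2,3t/2]$. By \eqref{ldt} and \eqref{hyp}, there is a point $x$ at which
$$|f(j\ell,i\ell+t)-a_{t+(i-j)\ell}|\le\tfrac32\Delta\qquad\text{for all }i,j .$$
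Lemma~\ref{rank} with $b=a_t-\frac32\Delta$ yields an integer $y$ with $t/(4m)\le|y|\le t/2$ and
\begin{equation}\label{low}
a_{t+y}-a_t-qy\ge-3\Delta-\log m .
\end{equation}

On $[1,\infty)$ we have $\Phi'(s)=\int_s^\infty\ep(u)\,du/u$. Hence, almost everywhere on $[t/2,3t/2]$,
$$\Psi''(s)=-\frac{K\ep(s/3)}{3s}\le-\frac{2K\Delta}{9t^2}.$$
The maximality of $t$ and Taylor's formula give
$$a_{t+y}-a_t-qy\le\Psi(t+y)-\Psi(t)-\Psi'(t)y\le-\frac{K\Delta y^2}{9t^2}\le-(4+\log m)\Delta .$$
This contradicts \eqref{low} and proves the claim.

Since $a_t\le0$ and $0\le\Psi\le K\Phi$, it follows that
$$a_n\le pn+t_0\max\{-p,0\}+K\Phi(n)\qquad\text{for all }n .$$
Now let $p$ decrease to $L_1(A)\le0$. The value $L_1(A)=-\infty$ is excluded, because $a_n$ is finite for $n>t_0$.
\end{proof}

\section{Finite scale comparison and the modulus of continuity}\label{s3}

By Proposition~\ref{speed}, a perturbation is amplified over $N$ steps by a relative factor of about $e^{C\Phi(N)}$, instead of $e^{CN}$. This lets us compare two cocycles at a scale that can be much longer than $\log(1/h)$.

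\begin{proposition}\label{compare}
Given $W\ge1$, there are $c,C>0$ with the following property. Let $A,B$ have norm at most $1$ and satisfy the fiber-LDT, and let $\max\{L_1(A),L_1(B)\}\ge-W$. If an integer $N\ge2t_0$ satisfies
$$\Phi(N)+\int_0^N\iota(t)\,dt\le cH,\qquad H:=\log\frac1{\dist(A,B)},$$
then $|L_1(A)-L_1(B)|\le C\Phi(N)/N$.
\end{proposition}

\begin{proof}
We may assume that $H<\infty$ and $\lambda:=L_1(A)\ge L_1(B)$. Since $H\ge1/c$, for small $c$ the integer $q=\lfloor H/(8W)\rfloor$ is at least $\max\{t_0,H/(16W)\}$. Consider the following conditions on $x$:
\begin{itemize}
\item the deviation in \eqref{ldt} does not occur for $A$ on $[0,iq)$, nor for $B$ on $[N-iq,N)$, for any $1\le i\le N/q$;
\item it does not occur for $A$ or $B$ on $[0,N)$;
\item $\sum_{j<N}\norm{A-B}(T^jx)\le4Ne^{-H}$.
\end{itemize}
The first fails on a set of measure at most $\frac2q\int_0^N\iota\le32Wc\le\frac14$. Each of the other two fails on a set of measure at most $\frac14$, by \eqref{hyp} and Markov's inequality. Fix $x$ satisfying all three.

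For both cocycles and $t_0\le t\le N$, Proposition~\ref{speed} and \eqref{phi} give
$$a_t+t\ep(t)\le\lambda t+C_1\Phi(N),\qquad C_1=K+2+Wt_0 .$$
All the matrices have norm at most $1$, so we can round $j$ down to a multiple of $q$. This gives, for $0\le j\le N$,
$$f_A(0,j),\ f_B(N-j,N)\ \le\ \lambda j+Wq+C_1\Phi(N).$$
Insert these bounds in the identity
$$B^{(N)}-A^{(N)}=\sum_{j<N}B[j+1,N)\,\bigl((B-A)\circ T^j\bigr)\,A[0,j).$$
Since $N\le e^{\Phi(N)}$ and $2Wq\le H/4$, we obtain, for small $c$,
$$\norm{B^{(N)}(x)-A^{(N)}(x)}\le4\exp\bigl(\lambda N+W-\tfrac34H+(2C_1+1)\Phi(N)\bigr)\le\tfrac12e^{\lambda N-2\Phi(N)} .$$
On the other hand, $f_A(0,N)\ge a_N(A)-N\ep(N)\ge\lambda N-2\Phi(N)$. Therefore
$$a_N(B)\ge f_B(0,N)-2\Phi(N)\ge\lambda N-5\Phi(N).$$
Comparing this with Proposition~\ref{speed} for $B$, we find
$$(N-t_0)\bigl(\lambda-L_1(B)\bigr)\le(K+5+Wt_0)\,\Phi(N).\qedhere$$
\end{proof}

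\begin{proof}[Proof of Theorem~\ref{main}]
Multiply the family by a constant so that all norms are at most $1$. By Proposition~\ref{speed}, $L_1$ is finite on $\U$. Take $W=1-L_1(A)$. Since $\Phi(N)/N\to0$, Proposition~\ref{compare} shows that $L_1$ is continuous at $A$. In particular $L_1\ge-W$ near $A$.

Now (a) follows from Proposition~\ref{speed} and $\Phi(n)\ge1$. For $N\ge2t_0$, (b) follows from Proposition~\ref{compare} applied with $\lfloor N\rfloor$. For $N<2t_0$ it holds after enlarging $C$. Finally, $B\mapsto\wedge_kB$ is Lipschitz on $\U$, and $L_k=\Lambda_k-\Lambda_{k-1}$.
\end{proof}

\section{The inductive procedure at a gap}\label{s4}

Assume the hypotheses of Theorem~\ref{gap}(a). Multiply the family by a constant so that $L_1(A)=0$, and choose $M\ge1$ with $\norm B_\infty\le e^M$ on $\U$. Put
$$\theta=\frac\kappa{40},\qquad\eta=\frac\theta{200M},\qquad\D_n=\{n,2n,4n,\dots\}.$$
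Note that $11\ep(n_0)\le\theta/4$. For $B\in\U$ write $f=f_B$ and $g=f_{\wedge_2B}$, and define
\begin{align*}
\hL^{(t)}(B)&=\int_X\max\{f(0,t)/t,-1\}\,d\mu,\\
\beta_n(B)&=\mu\{g(-s,0)>-\kappa s\text{ for some }s\in\D_n\}+6\sum_{s\in\D_n}\iota(s).
\end{align*}
The sequence $t\hL^{(t)}$ is subadditive, and $\hL^{(t)}\ge L_1^{(t)}$. Since $y\mapsto\max\{\log y,-t\}$ is $e^t$-Lipschitz,
\begin{equation}\label{lip}
|\hL^{(t)}(B_1)-\hL^{(t)}(B_2)|\le e^{(M+1)t}\dist(B_1,B_2).
\end{equation}
The truncation takes the place of (H3); truncations are also used in \cite{DKqp}. We need the Avalanche Principle only for three factors.

\begin{lemma}\label{three}
If $\delta:=\dfrac{\norm P\,\norm Q\,\norm{\wedge_2G}}{\norm{PG}\,\norm{GQ}}\le\dfrac18$, then $\Bigl|\log\dfrac{\norm{PGQ}\,\norm G}{\norm{PG}\,\norm{GQ}}\Bigr|\le6\delta$.
\end{lemma}

\begin{proof}
Normalize the three matrices to have norm $1$. There is $G_1$ of rank one and norm $1$ with $\norm{G-G_1}=\norm{\wedge_2G}$, and it satisfies $\norm{PG_1Q}=\norm{PG_1}\norm{G_1Q}$. Hence $\norm{PGQ}$ and $\norm{PG}\norm{GQ}$ differ by at most $3\norm{\wedge_2G}$. Their ratio is therefore within $3\delta$ of $1$.
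\end{proof}

\begin{proposition}\label{induct}
Let $B\in\U$ and $n\ge\max\{n_0,40\}$. Suppose that $e^{-\kappa n/2}$, $\beta_n(B)$, $|\hL^{(n)}(B)|$ and $|\hL^{(2n)}(B)|$ are all at most $\eta$. Then
$$\bigl|L_1(B)-2\hL^{(2n)}(B)+\hL^{(n)}(B)\bigr|\le16M\beta_n(B)+e^{-\kappa n/2}.$$
\end{proposition}

The exceptional set in $\beta_n$ is a union over all scales, and its measure can be made small by the maximal ergodic theorem. This is why continuity needs no base LDT estimate.

\begin{proof}
Write $\beta=\beta_n(B)$ and $a_t=a_t(B)$. Call an interval $[s,t)$ \emph{good} at $x$ if $|f(s,t)|\le\theta(t-s)$. Let $N\in\D_n$, and let $R$ be a multiple of $n$ with $2N\le R<5N$. Call $j\in\mathscr J:=\{0,n,\dots,N-n\}$ \emph{regular} at $x$ if:
\begin{itemize}
\item for every $s\in\D_n$ with $s\le N$, we have $g(j-s,j)\le-\kappa s$, and the intervals $[j-2s,j-s)$, $[j-s,j)$, $[j,j+s)$, $[j-s,j+s)$ are good;
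\item the intervals $[-R,j-N)$ and $[-R,j)$ are good.
\end{itemize}
All these intervals have lengths that are multiples of $n$ and less than $R+N$. Put $F(j)=f(-R,j)$.

\smallskip
\emph{Step 1: increments at a regular time.} Let $j$ be regular and $r\in\D_n$, $r\le N$. Put $u(s)=f(j-s,j+r)-f(j-s,j)$. Then $|u(r)|\le3\theta r$ and $u(R+j)=F(j+r)-F(j)$. We claim that
\begin{equation}\label{incr}
|F(j+r)-F(j)-u(r)|\le40e^{-\kappa r/2}.
\end{equation}
Let $s<s'$ be consecutive terms of the list $r,2r,\dots,N,R+j$, so that $s'\le6s$. Assume inductively that $|u(s)-u(r)|\le1$. Apply Lemma~\ref{three} to
$$P=B[j,j+r),\qquad G=B[j-s,j),\qquad Q=B[j-s',j-s).$$
Since $\norm{PG}=e^{u(s)}\norm G$, regularity gives
$$\log\delta\le\theta r+\theta(s'-s)-\kappa s-u(s)+\theta s+\theta s'\le1+16\theta s-\kappa s\le1-\kappa s/2 .$$
Thus $|u(s')-u(s)|\le17e^{-\kappa s/2}$. These errors add up to at most $40e^{-\kappa r/2}\le1$. This closes the induction and proves \eqref{incr}.

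\smallskip
\emph{Step 2: summing the increments.} Let
$$\xi=\max\{f(-n,n)/n,-2\}-\max\{f(-n,0)/n,-1\}.$$
Then $|\xi|\le3M$ and $\int\xi\,d\mu=2\hL^{(2n)}(B)-\hL^{(n)}(B)$. Let $\Omega$ be the set where $0$ is regular. Define $Y=(F(N)-F(0))/N$ on $\Omega$ and $Y=0$ elsewhere. By \eqref{incr} with $j=0$ and $r=N$, we have $|Y|\le1$.

Fix $x\in\Omega$ and cut $[0,N)$ at the regular times. Let $[j,j')$ be one of the pieces. If $j'=j+n$, then \eqref{incr} with $r=n$ shows that $F(j')-F(j)$ is within $40e^{-\kappa n/2}$ of $n\xi(T^jx)$.

Otherwise the piece contains at least $(j'-j)/(2n)$ irregular times. Take the least $r\in\D_n$ with $r\ge j'-j$; then $r\le N$ and $r<2(j'-j)$. By subadditivity and \eqref{incr},
$$M(j'-j)\ge F(j')-F(j)\ge F(j+r)-F(j)-M(j+r-j')\ge-3M(j'-j).$$
So $F(j')-F(j)$ is within $6M(j'-j)$ of $n\sum_{i\in\mathscr J\cap[j,j')}\xi(T^ix)$.

Let $Z(x)$ be the proportion of irregular times in $\mathscr J$. Adding up the pieces, we get on $\Omega$
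\begin{equation}\label{sum}
\Bigl|Y-\frac nN\sum_{j\in\mathscr J}\xi\circ T^j\Bigr|\le12MZ+e^{-\kappa n/2}.
\end{equation}

Suppose now that
\begin{equation}\label{ih}
|a_t|\le\theta t/2
\end{equation}
for all positive multiples $t$ of $n$ less than $R+N$. By \eqref{ldt}, an interval of such a length $t$ is good outside a set of measure $\iota(t)$. So each $j$ is regular outside a set of measure $\beta$. Integrating \eqref{sum}, and using $|\xi|\le3M$ off $\Omega$, we obtain
\begin{equation}\label{mean}
\Bigl|\int Y\,d\mu-\int\xi\,d\mu\Bigr|\le15M\beta+e^{-\kappa n/2}.
\end{equation}

\smallskip
\emph{Step 3: \eqref{ih} holds for all positive multiples $t$ of $n$.} The upper bound follows from $a_t/t\le a_n/n\le\eta$.

Suppose the lower bound fails, and let $t$ be the first multiple at which it does. If $t\in\{n,2n\}$, then $f(0,t)/t\le-\theta/4$ outside a set of measure $\eta$. Hence $\hL^{(t)}(B)\le-\theta/8+M\eta<-\eta$, contrary to assumption.

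If $t\ge3n$, let $N$ be the largest element of $\D_n$ with $3N\le t$, and let $R=t-N$. Then $2N\le R<5N$, and \eqref{mean} applies. Since $|\int\xi\,d\mu|\le3\eta$, it gives $\int Y\,d\mu\ge-19M\eta$. But $a_t-a_R<-\theta N/2$. By \eqref{ldt} at the scales $R$ and $t$, outside a set of measure $2\eta$ we have
$$Y\le-\theta/2+11\ep(n_0)\le-\theta/4 .$$
Hence $\int Y\,d\mu\le-\theta/8+2\eta<-19M\eta$, a contradiction.

\smallskip
\emph{Step 4: the limit.} By Step 3, $|L_1(B)|\le1$ and \eqref{mean} holds for all $N$. Take $R=2N$ and let $N\to\infty$. By the Furstenberg--Kesten theorem and stationarity, $(F(N)-F(0))/N\to L_1(B)$ in measure. As $|Y|\le1$ and $\mu(\Omega)\ge1-\beta$, we get $|\int Y\,d\mu-L_1(B)|\le\beta+o(1)$. Together with \eqref{mean}, this proves the proposition.
\end{proof}

\section{Continuity under the fiber estimate alone}\label{s5}

\begin{proof}[Proof of Theorem~\ref{gap}]
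We keep the notation of Section~\ref{s4}.

(a) Fix $0<\eta'\le\eta$ and put $\varphi_B=\max\{f_{\wedge_2B}(0,n)/n+2\kappa,0\}$. We have $L_1(A)=0$ and $\Lambda_2(A)\le-3\kappa$. By the Furstenberg--Kesten theorem and bounded convergence, we can choose $n\ge\max\{n_0,40\}$ so large that, for $B=A$, the numbers
$$e^{-\kappa n/2},\qquad|\hL^{(n)}(B)|,\qquad|\hL^{(2n)}(B)|,\qquad\frac1\kappa\int\varphi_B\,d\mu+6\sum_{s\in\D_n}\iota(s)$$
are all less than $\eta'$. For this fixed $n$ they are Lipschitz functions of $B$, as in \eqref{lip}. So the same bounds hold for $B$ near $A$.

If $g(-s,0)>-\kappa s$ for some $s\in\D_n$, then by subadditivity the average of $\varphi_B\circ T^{-in}$ over $1\le i\le s/n$ exceeds $\kappa$. By the maximal ergodic theorem for $T^{-n}$, this happens on a set of measure at most $\frac1\kappa\int\varphi_B\,d\mu$. Hence $\beta_n(B)\le\eta'$, and Proposition~\ref{induct} gives $|L_1(B)|\le20M\eta'$. This proves (a).

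(b) By (a) and \eqref{lip}, there are $n_1$ and a neighborhood of $A$ on which $L_1\ge-\eta$ and $\hL^{(n_1)}\le\eta/2$. On this neighborhood, for all large $t$,
$$-\eta\le L_1(B)\le\hL^{(t)}(B)\le\eta/2+Mn_1/t\le\eta .$$
By \eqref{wedge}, $\beta_n(B)\le7\sum_{s\in\D_n}\iota(s)\le11\int_{n/2}^\infty\iota(t)\,dt/t$. So Proposition~\ref{induct} applies at all large scales $n$, uniformly in $B$. With \eqref{lip} it gives
$$|L_1(B_1)-L_1(B_2)|\le3e^{2(M+1)n}h+2e^{-\kappa n/2}+352M\int_{n/2}^\infty\iota(t)\,\frac{dt}t .$$
Take $n=\lfloor\log(1/h)/(4M+4)\rfloor$, which is large when the neighborhood is small.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $A$ has a gap at $k$, then $\wedge_kA$ has a gap at $1$. By (H4) and Theorem~\ref{gap}(a), $\Lambda_k$ is continuous at $A$.

Every $\Lambda_k$ is upper semicontinuous, which settles the case $\Lambda_k(A)=-\infty$. Otherwise choose $i<k\le i'$ such that $L_{i+1}(A)=\dots=L_{i'}(A)$, where $A$ has a gap at $i'$, and either $i=0$ or $A$ has a gap at $i$. By concavity in $k$, and with $\Lambda_0=0$,
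$$\Lambda_k(B)\ge\frac{i'-k}{i'-i}\Lambda_i(B)+\frac{k-i}{i'-i}\Lambda_{i'}(B),$$
with equality at $B=A$. So $\Lambda_k$ is also lower semicontinuous at $A$. Taking differences gives the continuity of the finite exponents and of the first one equal to $-\infty$. The remaining exponents are bounded above by the latter.

For the modulus we may take $k=1$. We use \cite[Proposition 2.1]{DK}, which states the following under (H1) and (H2). Suppose that $L_1(A')=-\infty$, or that $\frac1n\log\norm{A'^{(n)}}$ is bounded in $L^1$. Then for each real $\lambda>L_1(A')$ there is $\iota$ in the cone such that $\mu\{\frac1n\log\norm{B^{(n)}}>\lambda\}<\iota(n)$ for all large $n$, uniformly for $B$ near $A'$.

The $L^1$ bound is automatic when $L_1(A')$ is finite, since these functions are uniformly bounded above and have integral at least $L_1(A')$. Taking $A'=\wedge_2A$ gives \eqref{wedge}. So Theorem~\ref{gap}(b) applies, with $\iota$ the sum of two functions in the cone.

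It remains to simplify the bound. The doubling condition of \cite{DK} says that the inverse $\phi$ of $\psi(t)=t\,\iota(t)^{-1/2}$ satisfies $\phi(2s)\le2\rho\,\phi(s)$ for large $s$ and some $\rho<1$. With $s=\psi(t)$ this reads $\iota(2\rho t)\le\rho^2\iota(t)$. Hence $\iota(2t)\le\rho^2\iota(t)$ and $\int_s^\infty\iota(t)\,dt/t\le C\iota(s)$ for large $s$. Finally $h^c\le\iota(c'\log\frac1h)$ for small $c'$ and $h$, because $\iota$ decays at most exponentially.
\end{proof}

\section{Optimality}\label{s6}

We prove Theorem~\ref{sharp}. Here $X$ is the group of $2$-adic integers and $Tx=x+1$. If $P$ is a power of $2$, the number of visits of an orbit segment of length $n$ to a residue class modulo $P$ differs from $n/P$ by less than $1$.

\begin{proof}[Proof of (a)]
Put $D_j=2^j\ep(2^j)$. By the assumptions on $\ep$, we have $D_j\to\infty$ and
$$\sum_{2^j<n}D_j\le C_1\,n\ep(n),\qquad C_1=\ep(1)+2C_0 .$$
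In particular $D_j\ge D_J/C_1$ for $j\ge J$. Given numbers $0\le d_j\le D_j/(2C_1)$, $j\ge0$, consider the cocycle equal to
$$\diag(e^{-d_j},1)\ \text{ if }x\equiv2^j,\qquad\diag(1,e^{-d_j})\ \text{ if }x\equiv3\cdot2^j\pmod{2^{j+2}} .$$
We call such points of level $j$. This cocycle has $L_1=L_2=-\sum_jd_j2^{-j-2}$.

A segment of length $n$ contains at most one point whose level satisfies $2^j\ge n$. That point lowers only one of the two diagonal entries. Hence, almost everywhere,
$$\Bigl|f(0,n)+n\sum_{2^j<n}d_j2^{-j-2}\Bigr|\le\sum_{2^j<n}d_j\le\frac{n\ep(n)}2 ,$$
and the fiber-LDT holds with parameter $(1,\ep,0)$.

Suppose that $\int_1^\infty\ep(t)\,dt/t<\infty$. Take $d_j=D_j/(4C_1)$ for $A$, and obtain $B_J$ by doubling $d_j$ for $j\ge J$. Put $I=\int_1^{2^J}\ep(t)\,dt$ and $\Theta=\int_{2^J}^\infty\ep(t)\,dt/t$. Then
$$L_1(A)-L_1(B_J)\ge\frac\Theta{16C_1},\qquad\log\frac1{h_J}\ge\frac{D_J}{4C_1^2}\ge\frac I{4C_0C_1^2}.$$
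Let $C=8C_0C_1^2$ and define $N$ by $\Phi(N)=C\log(1/h_J)$. Then $2I\le\Phi(N)\le I+N\Theta$. Therefore $\omega_C(h_J)=\Phi(N)/N\le2\Theta$, as required.

If the integral diverges, take $d_j=\min\{j,D_j/(2C_1)\}$ for $A$. Obtain $B_J$ by raising $d_j$ to $D_j/(2C_1)$ for $j\ge J$. Then $h_J\to0$, $L_1(A)$ is finite and $L_1(B_J)=-\infty$.
\end{proof}

\begin{proof}[Proof of (b)]
Let $N=2^J$ be large, $s=c_1N^{-a}$ with $c_1$ small, and $G=\diag(e^s,e^{-s})$. Let $A_J=G$ when $x\bmod2N$ lies in $[0,N)$, and $A_J=G^{-1}$ otherwise. Let $R$ be a rotation by a small angle $\vartheta$ with $\sin\vartheta=e^{-sN/2}$. Put $B_J=RA_J$ when $x\equiv-1\pmod N$, and $B_J=A_J$ otherwise.

Clearly $L_1(A_J)=0$ and $\log(1/h_J)\ge sN/3$. The product of $B_J$ over a period is $S=RG^{-N}RG^N$, whose trace is
$$2\cos^2\vartheta-2\sin^2\vartheta\,\cosh(2sN).$$
So its spectral radius $\rho$ is at least $e^{sN}/2$, and $L_1(B_J)=(\log\rho)/(2N)\ge s/4$. This gives the stated lower bound.

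Since $\norm S\le e^{2sN}$, triangularizing $S$ gives $\rho^k\le\norm{S^k}\le Ce^{2sN}\rho^k$. Hence, for both cocycles, $|f(0,n)-nL_1|\le CsN$ for all $n$, with an absolute constant $C$. We also have $0\le f(0,n)\le sn$. Use the first bound for $n\ge N$ and the second for $n\le N$. For small $c_1$ they show that the oscillation of $f(0,n)$ is at most $n^{1-a}$.
\end{proof}

\begin{proof}[Proof of (c)]
Let $P_j$ be the least power of $2$ with $P_j\ge2^{j+1}/\iota(2^j)$. Take numbers $0\le d_j\le\ep2^j/4$ with $\sum_jd_j/P_j\le\ep/2$. Consider the scalar cocycle
$$\exp\Bigl(-\sum_jd_j\mathbf 1_{\{x\equiv0\ \mathrm{mod}\ P_j\}}\Bigr),\qquad\text{for which }\ L_1^{(n)}=L_1=-\sum_j\frac{d_j}{P_j}.$$
The terms with $2^j<n$ contribute at most $\ep n/2$ to $|f(0,n)-a_n|$. The other residue classes are not visited, except on a set of measure at most $n\sum_{2^j\ge n}1/P_j\le\iota(n)$, and their contribution to $|a_n|$ is at most $\ep n/2$. So the fiber-LDT holds with parameter $(1,\ep,\iota)$.

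Increasing the $d_j$ with $j\ge J$ changes the cocycle by at most $e^{-d_J}$. Adding $\ep2^j/8$ to $d_j$ lowers the exponent by an amount between $\ep\,\iota(2^j)/32$ and $\ep\,\iota(2^j)/16$.

If $\sum_j\iota(2^j)<\infty$, choose $j_0$ with $\sum_{j\ge j_0}\iota(2^j)\le1$. For $A$, take $d_j=\ep2^j/8$ when $j\ge j_0$ and $d_j=0$ otherwise. For $B_J$, double $d_j$ when $j\ge J\ge j_0$. Then $2^J\le(8/\ep)\log(1/h_J)$, and the exponent drops by at least $\frac\ep{32}\sum_{j\ge J}\iota(2^j)$.

If the sum diverges, take $d_j=\ep2^{j/2}/16$ for $A$. For $B_J$, add $\ep2^j/8$ to $d_j$ for $J\le j\le J'$, where $J'$ is chosen so that $1\le\sum_{j=J}^{J'}\iota(2^j)\le2$. Then $h_J\to0$ and the exponent drops by at least $\ep/32$.
\end{proof}

\section{Analytic quasi-periodic cocycles}\label{s7}

In this setting the maximum principle of Section~\ref{s2} produces its own deviation estimate. The only analytic input is the following lemma, of a kind that is standard in the subject \cite{GS,B}.

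\begin{lemma}\label{avg}
For $\sigma$ as in Theorem~\ref{qp} and $W\ge1$, there is $C_0$ with the following property. If $u$ is continuous, $\Z^d$-periodic and plurisubharmonic on the strip, with values in $[-W,0]$, then for all $x\in\T^d$ and $K\ge1$,
$$\frac1K\sum_{j<K}u(x+j\alpha)\le\int_{\T^d}u+C_0K^{-\sigma}.$$
\end{lemma}

\begin{proof}
We may assume that $K$ is large. Let $\chi$ be a smooth radial probability density supported in the unit ball of $\C^d$. For small $\rho$ put $u_\rho(x)=\int u(x+\rho z)\chi(z)\,dV(z)$. Then $u\le u_\rho$. The function $y\mapsto\int u(x+iy)\,dx$ is convex and bounded, so $\int u_\rho\le\int u+C\rho$. Expanding $u_\rho$ in a Fourier series, we bound the left hand side by
\begin{equation}\label{fourier}
\int_{\T^d}u+C\rho+\frac1K\sum_{k\ne0}\frac{|\widehat{u_\rho}(k)|}{\dist(k\cdot\alpha,\Z)} .
\end{equation}
Fix an integer $p>\tau+d$. Since $|\widehat{u_\rho}(k)|\le C(\rho|k|)^{-p}$, the sum is at most $C\rho^{-p}$. The choice $\rho=K^{-1/(p+1)}$ gives $\sigma=1/(p+1)$.

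For $d=1$, the Fourier coefficients of $u(\cdot+iy)$ are $O(1/|k|)$, uniformly for $|y|\le r/2$; see \cite[Chapter 4]{B}. Hence $|\widehat{u_\rho}(k)|\le C|k|^{-1}(1+\rho|k|)^{-p}$. The points $k\alpha$ with $R\le k<2R$ are $\gamma(2R)^{-\tau}$-separated from one another and from $0$ in $\T$. So $\sum_{R\le k<2R}\dist(k\alpha,\Z)^{-1}\le CR^\tau\log(2R)$. The sum in \eqref{fourier} is then at most $C\rho^{1-\tau}\log^2(1/\rho)$, and we take $\rho=K^{-1/\tau}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{qp}]
Replace each $A$ by $A\oplus e^{-W}$, and write $m$ for the new dimension. Then $L_1(A)=\lambda(A)$, and Lemma~\ref{avg} applies to $\frac1n\log\norm{A^{(n)}}$. Put $\nu=1-\sigma$. Fix $\lambda>L_1(A)$ and set
$$V_n=\log\norm{A^{(n)}}-\lambda n,\qquad b_n=\int_{\T^d}V_n,\qquad s_n=\sup_{\T^d}V_n\le Wn .$$
For $0\le j<K<n$, split $[0,n)$ into consecutive intervals of lengths $j$, $n-K$ and $K-j$. Averaging over $j$ and using Lemma~\ref{avg}, we get
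\begin{equation}\label{split}
s_n\le b_{n-K}+2\max_{0\le j\le K}s_j+C_0nK^{-\sigma}.
\end{equation}
With $K$ large and fixed, this shows that $s_n<0$ for large $n$. Therefore
$$\Gamma=\sup_{n\ge1}\frac{\max\{s_n,0\}}{n^\nu},\qquad\Gamma'=\sup_{n\ge1}\frac{\max\{b_n,0\}}{n^\nu}$$
are finite and attained. Let $D\ge2$ be an integer, to be chosen, and put $E=2\Gamma D^{-\nu}+(2C_0+W)D$. Use \eqref{split} with $K=\lfloor n/D\rfloor$ if $n\ge D$, and $s_n\le Wn$ if $n<D$. We obtain
\begin{equation}\label{supb}
s_n\le(\Gamma'+E)\,n^\nu\qquad\text{for all }n\ge1 .
\end{equation}

We claim that $\Gamma'\le C_1E$, with $C_1$ depending only on $m$ and $\nu$. We may assume that $\Gamma'>0$ and $b_t=\Gamma't^\nu$. If $t<2m$, then $\Gamma'\le2mW\le2mE$. Suppose that $t\ge2m$. The function $(\Gamma'+E)t^\nu-V_t$ is nonnegative and has mean $Et^\nu$. By Markov's inequality,
$$V_t\ge b:=\bigl(\Gamma'-(m+1)E\bigr)t^\nu$$
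outside a set of measure $1/(m+2)$. So the hypothesis of Lemma~\ref{rank} holds at some point for the cocycle $e^{-\lambda}A$. Apply that lemma with $q=\Gamma'\nu t^{\nu-1}$. By \eqref{supb}, there is $y$ with $t/(4m)\le|y|\le t/2$ such that
$$(\Gamma'+E)(t+y)^\nu\ge b+qy-\log m .$$
By strict concavity, $(t+y)^\nu-\nu t^{\nu-1}y\le(1-c)t^\nu$ with $c=c(m,\nu)>0$. Hence $c\,\Gamma'\le(m+3)E+\log m$, which proves the claim.

Now \eqref{supb} gives $\Gamma\le(C_1+1)E$. Choose $D$ so that $2(C_1+1)D^{-\nu}\le\frac12$. Then $\Gamma\le2(C_1+1)(2C_0+W)D$, independently of $A$ and $\lambda$. Letting $\lambda$ decrease to $L_1(A)$ proves \eqref{qp1}.

For $0<\delta<1$, \eqref{qp1} implies that
$$\norm{A^{(n)}}_\infty\le Ge^{(\lambda(A)+\delta)n}\quad(n\ge0),\qquad G=\exp(C\delta^{-\nu/\sigma}).$$
Expanding the iterates of $B=A+(B-A)$ gives $\norm{B^{(n)}}_\infty\le G\,(e^{\lambda(A)+\delta}+Gh)^n$. Hence $\lambda(B)\le\lambda(A)+\delta+e^WGh$. For small $h$ choose $\delta$ so that $G=h^{-1/2}$, that is, $\delta\asymp(\log\frac1h)^{-\sigma/\nu}$. Exchanging $A$ and $B$ gives \eqref{qp2}. For $h$ bounded away from $0$, \eqref{qp2} is trivial.

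If $L_k(A)$ is finite, apply \eqref{qp2} to $\wedge_k$ and $\wedge_{k-1}$ with $W=1+|\Lambda_k(A)|$. Near $A$ the truncation is then inactive, and $L_k=\Lambda_k-\Lambda_{k-1}$. Finally, almost every $\alpha\in\T$ satisfies the Diophantine condition for every $\tau>1$.
\end{proof}

\end{document}
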